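# Lévy-driven delay equations: stationarity with unbounded noise coefficients, and ergodicity without small Lipschitz constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiß, Riedle and van Gaans proved that a delay equation with stable linear drift, a bounded Lipschitz noise coefficient and a Lévy driver with a logarithmic moment has an invariant measure. We remove the boundedness assumption without adding any moment condition. For a non-degenerate coefficient with an arbitrary Lipschitz constant, we then prove uniqueness and convergence to equilibrium. This holds for a class of drivers that contains every pure-jump process with an infinite, absolutely continuous Lévy measure and a logarithmic moment. Convergence is exponential if the driver has a moment of some positive order. Outside this class uniqueness can fail, even for a bounded, uniformly elliptic Lipschitz coefficient and in the presence of Brownian noise.

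## 1. Introduction

### 1.1 Setting

Fix $\alpha>0$. Let $\mathbb D=D[-\alpha,0]$ carry the Skorokhod topology and its Borel σ-field, and let $\|\cdot\|$ be the supremum norm. **"Lipschitz" always refers to $\|\cdot\|$.** Write $x_t=x(t+\cdot)\in\mathbb D$ for the segment of a path $x$.

Let $L$ be a real Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\nu$. We assume throughout that
$$\int_{|z|>1}\log|z|\,\nu(dz)<\infty. \tag{L}$$
We study
$$dX(t)=B(X_t)\,dt+F(X_{t-})\,dL(t),\qquad X_0=\varphi\in\mathbb D, \tag{1}$$
where $F(X_{t-})$ means $\lim_{s\uparrow t}F(X_s)$.

The coefficients $B$ and $F$ are always assumed *admissible*. A Borel map $H:\mathbb D\to\mathbb R$ is admissible if:

1. $H$ is Lipschitz on bounded sets and grows at most linearly.
2. $t\mapsto H(x_t)$ is càdlàg for every càdlàg path $x$.
3. If $\varphi^n\to\varphi$ in $\mathbb D$ and $y\in D[0,\infty)$, then $H((\varphi^n\oplus y)_t)\to H((\varphi\oplus y)_t)$ in Lebesgue measure on $[0,\alpha]$. Here $\varphi\oplus y$ equals $\varphi$ on $[-\alpha,0)$ and $y$ on $[0,\infty)$.

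The noise coefficients of [RRG] are admissible. So is $\mu(\varphi)=\int\varphi\,d\mu$ for any finite signed measure $\mu$ on $[-\alpha,0]$.

Equation (1) has a unique global strong solution $X^\varphi$, jointly measurable in $\varphi$ and the noise, and its segments form a Markov process (see [RRG, SG, BGV]). We denote the semigroup by $P_t$. Invariant measures are always probability measures.

Call $\mu$ *stable* if all roots of $\lambda=\int e^{\lambda s}\mu(ds)$ have negative real part. The solution of $\dot x(t)=\mu(x_t)$, $x_0=\varphi$, then satisfies $\|x_t\|\le Ce^{-ct}\|\varphi\|$ [RRG, §2].

### 1.2 Previous results

**Existence.** Let $B=\mu$.

- For constant $F\ne0$ and non-deterministic $L$, a stationary solution exists if and only if $\mu$ is stable and (L) holds (Gushchin and Küchler [GK]).
- The main theorem of Reiß, Riedle and van Gaans [RRG] shows that these two conditions suffice for bounded Lipschitz $F$.
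- Stojkovic and van Gaans [SG] extended this to bounded, locally Lipschitz $F$. This is the best result I know under (L) alone.

Bao, Yin and Yuan [BYY] treat Wiener noise with a small Lipschitz constant, and Lévy noise under moment conditions. For integrable Lévy noise and general drift, van den Bosch, van Gaans and Verduyn Lunel [BGV] reduce existence to boundedness in probability.

**Uniqueness.** In [RRG] uniqueness is proved in three cases: a small Lipschitz constant and square-integrable $L$; Wiener noise and no delay in $F$; compound Poisson noise and no delay in the drift. That paper gives a counterexample with discontinuous $F$. It ends by asking whether uniqueness already breaks down for large but finite Lipschitz constants.

For Wiener noise and non-degenerate $F$, Hairer, Mattingly and Scheutzow [HMS] showed that it does not; see also [BKS]. Ye, Zhai and Zhang [YZZ] recently extended this to equations with jumps. They require a non-degenerate Brownian part, square-integrable jumps of finite intensity, and a Lipschitz condition in an integral norm. These three papers allow systems, whereas we keep the scalar setting of [RRG]. I know of no uniqueness theorem for infinite-activity noise with a path-dependent coefficient of arbitrary Lipschitz constant.

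### 1.3 New results

**Theorem 1 (existence).** *Let $\mu$ be stable. There is $\kappa>0$, depending only on $\alpha$, $\mu$ and the law of $L$, with the following property. If $B=\mu+G$ and*
$$\limsup_{\|\varphi\|\to\infty}\frac{|G(\varphi)|+|F(\varphi)|}{\|\varphi\|}<\kappa, \tag{2}$$
*then (1) has an invariant measure. It is unique if $\operatorname{Lip}G+\operatorname{Lip}F<\kappa$.*

In particular, every sublinear $F$ is allowed under (L) alone. The condition of [GK] for additive noise is therefore the exact condition for this whole class.

Some restriction like (2) is needed. Take $dX=-X\,dt+(1+\gamma|X(t-)|)\,dN$, with $N$ a unit-rate Poisson process and $\gamma>e-1$. After the first jump $X(t)\ge e^{-t}(1+\gamma)^{N(t)-1}\to\infty$, so there is no invariant measure.

For large Lipschitz constants we use two conditions on the noise:

- **(N1)** The singular part of $\nu$, with respect to Lebesgue measure, has finite mass.
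- **(N2)** $\sigma>0$ or $\nu(\mathbb R)=\infty$.

Let $\mathcal F$ be the set of Borel functions $f:\mathbb D\to[-1,1]$ with $\operatorname{Lip}f\le1$. The Skorokhod metric is dominated by $\|\cdot\|$, so convergence on $\mathcal F$ implies weak convergence.

**Theorem 2 (ergodicity).** *Assume (N1) and (N2). Let $B$ and $F$ be Lipschitz, with arbitrary constants, and let $\inf|F|>0$.*

*(a) Equation (1) has at most one invariant measure.*

*(b) If $B=\mu+G$ with $\mu$ stable and (2) holds, there is exactly one, $\pi$. For every $M$,*
$$\sup_{\|\varphi\|\le M}\ \sup_{f\in\mathcal F}|P_tf(\varphi)-\pi(f)|\to0\qquad(t\to\infty).$$

*(c) If in addition $\int_{|z|>1}|z|^p\,\nu(dz)<\infty$ for some $p>0$, there are $C,c,q>0$ such that*
$$\sup_{f\in\mathcal F}|P_tf(\varphi)-\pi(f)|\le C(1+\|\varphi\|^q)e^{-ct}\qquad(t\ge0,\ \varphi\in\mathbb D).$$

No smoothness, symmetry or lower bound is required of the density of $\nu$. For example, (c) applies to
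$$dX(t)=-X(t-1)\,dt+\sqrt{1+K|X((t-1)-)|}\;dL(t)$$
for every $K>0$, when $L$ is any non-degenerate stable process or a gamma process.

**Theorem 3 (non-uniqueness).** *Let $\alpha=4$, and consider either of the following cases.*

*(a) $B=\mu$ is any stable linear drift. The measure $\nu$ is carried by $\{\pm2^k:k\in\mathbb Z\}$, and $\nu(|z|>\varepsilon)\ge c\log(1/\varepsilon)$ for some $c>0$ and all small $\varepsilon$. The drift and Gaussian part of $L$ are arbitrary.*

*(b) $B(\varphi)=-\varphi(0)$, and $L(t)-t$ is a compound Poisson process with jumps uniform on $[1,2]$.*

*Then there is a Lipschitz, Skorokhod-continuous $F:\mathbb D\to[1,\frac32]$, satisfying all the standing assumptions of [RRG], for which (1) has two mutually singular invariant measures.*

The value $\alpha=4$ is only a choice of time unit. Theorem 3 answers the question of [RRG] for Lévy noise. It also shows that neither (N1) nor (N2) can be deleted from Theorem 2. Case (a) with $\sigma>0$ shows that the uniqueness theorem of [HMS] does not extend to general jump diffusions.

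**Methods and credit.** Theorem 1 comes from conditioning on the large jumps, which leads to a classical random affine recursion. Theorem 2 rests on a gradient inequality of the kind used by Hairer and Mattingly [HM]. The Gaussian control in §4.2 and the weak Harris argument in §5 follow [HMS], and Lemma 10 is in the spirit of [BKS]. Shifting jump sizes is a known route to gradient estimates in finite dimensions; see [W]. The main new steps are the two pure-jump constructions in §§4.3–4.4 and the counterexamples in §6.

## 2. Preliminaries

For a path $U$, let $U^*(t)$ be the supremum of $|U|$ up to time $t$, including the initial segment if there is one.

We often split $L=S+J$, where $J$ is compound Poisson and $S$ is an independent Lévy process with jumps bounded by 1. The solution can be built successively between the jumps of $J$. Hence, conditionally on $J=j$, it is the solution driven by $S+j$. We write $P_t^j$ for the corresponding kernel. Given $T>0$, let $J_1,J_2,\dots$ be the i.i.d. increment paths of $J$ on consecutive intervals of length $T$.

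**Lemma 4.** *Fix $S$, $T$ and $K$. There is $C\ge1$ with the following property. Let $j$ be a step path with jumps $z_1,\dots,z_n$ in $(0,T]$, and let $a\ge0$. Suppose that $U_0$ is deterministic and*
$$dU=\beta\,dt+H\,d(S+j),\qquad |\beta(t)|\le K(a+U^*(t)),\qquad |H(t)|\le K(a+U^*(t-)),$$
*with $\beta$ progressive and $H$ predictable. Then*
$$\|a+U^*(T)\|_{L^2}\le\Xi(j)\,(a+\|U_0\|),\qquad \Xi(j):=C^{n+1}\prod_{i=1}^n(1+|z_i|).$$

*Proof.* The process $S$ is a linear drift plus a square-integrable martingale. Between two jumps of $j$, Doob's inequality and Gronwall's lemma (after localisation) show that $\|a+U^*\|_{L^2}$ grows by at most a constant factor. At the $i$-th jump, $a+U^*$ grows by at most the factor $1+K|z_i|$. ∎

By (L), $E\log\Xi(J_1)<\infty$. Under the moment condition of Theorem 2(c), the exponential formula for Poisson processes gives $E\,\Xi(J_1)^p<\infty$.

The next lemma is the Krylov–Bogoliubov step of [RRG], in the form we need.

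**Lemma 5.** *Suppose $(\|X^\varphi_t\|)_{t\ge0}$ is tight for some $\varphi$. Then there is an invariant measure $\pi$ such that $\pi(A)\ge\inf_{t\ge0}P_t(\varphi,A)$ for every closed $A\subset\mathbb D$.*

*Proof.* We first show:

(i) $P_t$ preserves $C_b(\mathbb D)$ for $t\ge\alpha$;

(ii) $\{P_\alpha(\psi,\cdot):\|\psi\|\le M\}$ is tight for every $M$.

Clip the arguments of $B$ and $F$ pointwise at $\pm R$, and delete the jumps of $L$ of modulus larger than $R$. By Lemma 4, the probability that this changes the solution on a given bounded interval tends to 0 as $R\to\infty$, uniformly over bounded sets of initial segments. So for (i) and (ii) we may assume that $B,F$ are bounded and Lipschitz and that $L$ has bounded jumps.

For (i), let $\psi^n\to\psi$ and $X=X^\psi$. Put
$$e_n(s)=\sum_{H\in\{B,F\}}|H((\psi^n\oplus X)_s)-H(X_s)|.$$
Doob's inequality and Gronwall's lemma give
$$E\sup_{[0,t]}|X^{\psi^n}-X|^2\le C\Big(|\psi^n(0)-\psi(0)|^2+E\int_0^\alpha e_n(s)^2ds\Big).$$
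The right side tends to 0 by admissibility and bounded convergence.

For (ii), we have $E\sup_{s\le h}|X^\psi(\tau+s)-X^\psi(\tau)|^2\le Ch$ for all $h\le1$ and all bounded stopping times $\tau$. Aldous's criterion gives tightness in $D[0,\infty)$. The same bound shows that all limit processes are a.s. continuous at time $\alpha$. Hence the restrictions to $[0,\alpha]$ are tight.

By (ii) and the Markov property, $\{P_t(\varphi,\cdot):t\ge\alpha\}$ is tight. Let $\pi_0$ be a limit point of $n^{-1}\sum_{k=1}^nP_{k\alpha}(\varphi,\cdot)$. By (i), $\pi_0P_\alpha=\pi_0$, so $\pi=\alpha^{-1}\int_\alpha^{2\alpha}\pi_0P_s\,ds$ is invariant. For $s\ge\alpha$, (i) also shows that $\pi_0P_s$ is a weak limit of averages of the laws $P_{k\alpha+s}(\varphi,\cdot)$. The portmanteau theorem gives the inequality. ∎

## 3. Proof of Theorem 1

Choose $T\ge2\alpha$ so that the solution of $\dot x(t)=\mu(x_t)$, $x_0=\varphi$, satisfies $\|x_T\|\le\|\varphi\|/2$ for all $\varphi$. Let $J$ consist of the jumps of $L$ of modulus larger than 1. Let $|\mu|$ be the total variation of $\mu$, and take $\Xi$ from Lemma 4 with $K=|\mu|+1$.

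Suppose (2) holds with some $\kappa\le1$. Then $|G(\varphi)|+|F(\varphi)|\le\kappa(a+\|\varphi\|)$ for some $a\geq 0$. Condition on $J=j$ and put
$$Z(t)=\int_0^tG(X_s)\,ds+\int_0^tF(X_{s-})\,d(S+j)(s).$$
The path $y=X-x$ vanishes on $[-\alpha,0]$ and solves $y(t)=\int_0^t\mu(y_s)ds+Z(t)$. Hence $y^*(T)\le e^{|\mu|T}Z^*(T)$. By Doob's inequality and Lemma 4,
$$\|Z^*(T)\|_{L^2}\le C\kappa\Big(1+\sum_i|z_i|\Big)\|a+X^*(T)\|_{L^2}\le C\kappa\,\Xi(j)^2(a+\|\varphi\|).$$
Therefore
$$\int\|\psi\|\,P_T^j(\varphi,d\psi)\le A(j)(a+\|\varphi\|),\qquad A(j):=\tfrac12+C_1\kappa\,\Xi(j)^2. \tag{3}$$
Neither $C_1$ nor $\Xi$ depends on $\kappa,a,G$ or $F$. By dominated convergence, we can **fix $\kappa\in(0,1]$ so that $E\log A(J_1)<0$.**

Put $A_k=A(J_k)$. Iterating (3) gives
$$E\big[\|X^\varphi_{nT}\|\,\big|\,J\big]\le A_1\cdots A_n\|\varphi\|+a\sum_{k=1}^nA_k\cdots A_n.$$
By the strong law of large numbers, $A_1\cdots A_n\to0$ exponentially fast, almost surely. The sum has the same law as $\sum_{k\le n}A_1\cdots A_k$, which increases to an a.s. finite limit. Apply the conditional Markov inequality, and use Lemma 4 for times between multiples of $T$. We obtain:

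- **(T1)** For every $M$, $\ \epsilon_M(R):=\sup_{t\ge0,\,\|\varphi\|\le M}P(\|X_t^\varphi\|>R)\to0$ as $R\to\infty$.
- **(T2)** There is $M_0$ such that, for every $M$, some time $s$ satisfies $P(\|X_s^\varphi\|\le M_0)\ge\frac12$ for all $\|\varphi\|\le M$.

Existence follows from (T1) and Lemma 5.

If $\operatorname{Lip}G+\operatorname{Lip}F<\kappa$, the same computation applies to $X^\varphi-X^\psi$ with $a=0$. It shows that $\|X^\varphi_{nT}-X^\psi_{nT}\|\to0$ in probability. Integrating $P_{nT}f(\varphi)-P_{nT}f(\psi)$, for $f\in\mathcal F$, against two invariant measures shows that they coincide. ∎

## 4. Two estimates for the transition kernel

In §§4–5 we work under the assumptions of Theorem 2. Let $K$ be a Lipschitz constant for $B$ and $F$, and let $m=\inf|F|$. Fix $T\ge2\alpha$; for parts (b) and (c), take the $T$ of §3.

Split $L=L^\circ+J$ into independent parts, where the Lévy measure $\nu^\circ$ of $L^\circ$ is chosen as follows.

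- **Gaussian case:** $\nu(\mathbb R)<\infty$, so that $\sigma>0$. Take $\nu^\circ=0$.
- **Jump case:** $\nu(\mathbb R)=\infty$. Let $\nu^\circ$ be the absolutely continuous part of $\nu$, restricted to $[-1,1]$. By (N1), $\nu^\circ$ is infinite and $\nu-\nu^\circ$ is finite.

In both cases $J$ is compound Poisson. Put $b=EL^\circ(1)$ and $v=\operatorname{Var}L^\circ(1)$. Let $Q$ be the time-$T$ kernel of the equation driven by $L^\circ$. For $0<q\le1$ set
$$[f]_q=\sup_{\varphi\ne\psi}\frac{|f(\varphi)-f(\psi)|}{\|\varphi-\psi\|^q}.$$

**Proposition 6.** *For every $q\in(0,1]$ and $\eta>0$ there is $C$ such that, for all bounded Borel $f$,*
$$[Qf]_q\le\eta[f]_q+C\|f\|_\infty.$$

**Proposition 7.** *For all $M>0$ and $r\in(0,1]$ there is $c>0$ with the following property. If $\|\varphi\|,\|\psi\|\le M$, then some coupling of $Q(\varphi,\cdot)$ and $Q(\psi,\cdot)$ gives mass at least $c$ to $\{(\varphi',\psi'):\|\varphi'-\psi'\|\le r\}$.*

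In Proposition 6 it suffices to consider pairs with $\|\varphi-\psi\|\le1$.

### 4.1 Three lemmas

For $0<h\le\alpha$, let $w_h(Z)=\sup\{|Z(t)-Z(s)|:s,t\in[0,T],\ |t-s|\le h\}$.

**Lemma 8.** *Let $\mathcal M$ be a Lévy martingale with $\operatorname{Var}\mathcal M(1)\le v$ and jumps bounded by $\varepsilon\in[0,1]$. Let $Z=\int H\,d\mathcal M$, where $|H(t)|\le K(2\delta+4Z^*(t-))$. Then*
$$\|Z^*(T)\|_{L^4}\le C\delta,\qquad\|w_h(Z)\|_{L^4}\le C(h+\varepsilon^2)^{1/4}\delta,$$
*where $C$ depends only on $K,v,T$.*

*Proof.* The Lévy measure of $\mathcal M$ has fourth moment at most $\varepsilon^2v$. The Burkholder and Kunita inequalities [A, §4.4], followed by Cauchy–Schwarz, give
$$E\sup_{s\le u\le t}|Z(u)-Z(s)|^4\le C(t-s+\varepsilon^2)\int_s^tEH(u)^4\,du.$$
With $s=0$, localisation and Gronwall's lemma give the first bound. Hence $EH(u)^4\le C\delta^4$. Summing the displayed inequality over consecutive intervals of length $h$ gives the second bound. ∎

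**Lemma 9.** *Let $U,Z$ be càdlàg paths with $\|U_0\|\le\delta$ and $Z(0)=0$. Suppose that on some interval $[0,t_1]\subset[0,T]$,*
$$dU=-\lambda U\,dt+\beta\,dt+dZ,\qquad|\beta(t)|\le\theta\lambda U^*(t),$$
*where $\lambda>0$ and $\theta\le\frac12$. Then $U^*(t)\le2\delta+4Z^*(t)$ for $t\le t_1$, and*
$$|U(t)|\le(\theta+e^{-\lambda h})(2\delta+4Z^*(t))+w_h(Z)\qquad(h\le t\le t_1).$$

*Proof.* Variation of constants gives
$$U(t)=e^{-\lambda t}(U(0)+Z(t))+\int_0^te^{-\lambda(t-s)}\beta(s)\,ds+\int_0^t\lambda e^{-\lambda(t-s)}(Z(t)-Z(s))\,ds.$$
Hence $U^*\le\delta+\theta U^*+2Z^*$, which gives the first claim. For the second, split the last integral at $t-h$. ∎

**Lemma 10.** *Let $\xi_1,\xi_2$ be random segments with $P(\|\xi_1-\xi_2\|\le r)\ge\frac12$. Suppose the law of $\xi_i$ has a density $g_i$ with respect to a probability measure $Q_i$, and that $P(g_i(\xi_i)>\Gamma)\le\frac18$ for $i=1,2$ and some $\Gamma\geq 1$. Then some coupling of $Q_1$ and $Q_2$ gives mass at least $1/(4\Gamma)$ to the pairs at distance at most $r$.*

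*Proof.* Restrict the law of $(\xi_1,\xi_2)$ to the set where the distance is at most $r$ and both densities are at most $\Gamma$. Then divide by $\Gamma$. The resulting measure has mass at least $1/(4\Gamma)$, and its marginals are dominated by $Q_1$ and $Q_2$. Complete it by adding the normalised product of the two remainders. ∎

### 4.2 The Gaussian case

Here $L^\circ(t)=bt+\sigma W(t)$. Let $X$ be the solution from $\varphi$, and let
$$dY=B(Y_t)\,dt+\lambda(X(t)-Y(t))\,dt+F(Y_{t-})\,dL^\circ,\qquad Y_0=\psi.$$
Put $U=X-Y$ and $\delta=\|\varphi-\psi\|$. For large $\lambda$, Lemmas 9 and 8 apply with
$$\theta=K(1+|b|)/\lambda,\qquad Z=\sigma\int(F(X_{s-})-F(Y_{s-}))\,dW,\qquad\varepsilon=0.$$
They give $\|U^*(T)\|_{L^2}\le C\delta$ and $E\|U_T\|\le C(\theta+e^{-\lambda h}+h^{1/4})\delta$. Given $\eta'>0$, choose $h$ and then $\lambda$ so that $E\|U_T\|\le\eta'\delta$.

The process $Y$ solves the original equation with $W$ replaced by $W+\int u\,ds$, where $u(s)=\lambda U(s)/(\sigma F(Y_s))$. The relative entropy of the law of $W+\int u\,ds$ with respect to Wiener measure is at most $\frac12E\int_0^Tu^2ds$ [BKS, Theorem A.2]. So the law of $Y_T$ has relative entropy at most $C_{\eta'}\delta^2$ with respect to $Q(\psi,\cdot)$. By Jensen's and Pinsker's inequalities,
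$$|Qf(\varphi)-Qf(\psi)|\le[f]_q(\eta'\delta)^q+C'_{\eta'}\|f\|_\infty\,\delta.$$
This proves Proposition 6.

For Proposition 7 take $\eta'=r/(4M)$, so that $P(\|U_T\|\le r)\ge\frac12$. The density $g$ of the law of $Y_T$ satisfies $E\log^+g(Y_T)\le4C_{\eta'}M^2+1$. Lemma 10 therefore applies, with $\Gamma$ independent of $\varphi$ and $\psi$. ∎

### 4.3 Proposition 6 in the jump case

We use every jump larger than $\varepsilon$ to reset the difference of two solutions to zero.

For small $\varepsilon>0$ write $L^\circ=S+N$, where the compound Poisson process $N$ consists of the jumps of modulus larger than $\varepsilon$. Its rate is $\Lambda=\nu^\circ(|z|>\varepsilon)$, and its jump sizes have a density $\rho$. Write $S(t)=b_\varepsilon t+\mathcal M(t)$ with $\mathcal M$ a martingale. By Cauchy–Schwarz, $|b_\varepsilon|\le|b|+(v\Lambda)^{1/2}$. Set
$$h=\Lambda^{-3/4},\qquad\theta=K(1+|b_\varepsilon|)h.$$
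As $\varepsilon\to0$ we have $\Lambda\to\infty$, so $h\to0$ and $\theta\to0$. Take $\varepsilon$ so small that $h\le\alpha$ and $\theta\le\frac12$. Let $\delta=\|\varphi-\psi\|\le1$. Below, $C$ does not depend on $\varepsilon$, while $C_\varepsilon$ may.

**Step 1: bad jump times.** Let $\mathcal G$ be the event that $N$ has at most $2\Lambda T$ jumps in $[0,T]$ and that they cut $[0,T]$ into intervals of length at most $h$. A longer gap contains a cell of the grid of mesh $h/2$. Together with Chebyshev's inequality, this gives
$$P(\mathcal G^c)\le(\Lambda T)^{-1}+(2T/h)e^{-\Lambda h/2}\to0\qquad(\varepsilon\to0).$$
Drive both solutions by the same $L^\circ$. Lemma 4, applied to $L^\circ$, and Cauchy–Schwarz give
$$\big|E[f(X_T^\varphi)-f(X_T^\psi);\mathcal G^c]\big|\le CP(\mathcal G^c)^{1/2}[f]_q\delta^q. \tag{4}$$

From now on we condition on jump times $0<t_1<\dots<t_n<T$ for which $\mathcal G$ holds. All bounds will be uniform in these times. For $z\in\mathbb R^n$, let $u_\varphi(z)$ be the expectation of $f(X_T)$ when $X$ starts from $\varphi$ and is driven by $S+\sum_iz_i1_{[t_i,\infty)}$. We must bound $\int(u_\varphi-u_\psi)\,\rho^{\otimes n}dz$.

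**Step 2: smoothing the density.** By Lemma 4, $|u_\varphi-u_\psi|\le C_\varepsilon[f]_q\delta^q$ on $[-2,2]^n$. With this constant, choose a $C^1$ probability density $\tilde\rho$, supported in $[-2,2]$, such that $2\Lambda TC_\varepsilon\|\rho-\tilde\rho\|_{L^1}\le\varepsilon$. Then
$$\Big|\int(u_\varphi-u_\psi)(\rho^{\otimes n}-\tilde\rho^{\otimes n})\,dz\Big|\le\varepsilon[f]_q\delta^q. \tag{5}$$

**Step 3: resetting.** Let $\zeta_1,\dots,\zeta_n$ be i.i.d. with density $\tilde\rho$ and independent of $S$. Let $X$ start from $\varphi$ and use these jump sizes. Let $Y$ start from $\psi$, follow the equation driven by $S$ between the $t_i$, and jump to $Y(t_i):=X(t_i)$ at each $t_i$. Put
$$U=X-Y,\qquad Z=\int(F(X_{s-})-F(Y_{s-}))\,d\mathcal M.$$
Set $t_0=0$. If $t_i$ is the last of these times not exceeding $t\le T$, then
$$|U(t)|\le\delta1_{\{i=0\}}+\theta U^*(t)+|Z(t)-Z(t_i)|.$$
Hence $U^*\le2\delta+4Z^*$, and Lemma 8 applies. Since $t_1\le h\le T-\alpha$, we also have $\|U_T\|\le\theta U^*(T)+w_h(Z)$. Therefore
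$$EU^*(T)\le C\delta,\qquad|Ef(X_T)-Ef(Y_T)|\le C\big(\theta+(h+\varepsilon^2)^{1/4}\big)^q[f]_q\delta^q. \tag{6}$$

**Step 4: the cost of resetting.** The process $Y$ is the solution from $\psi$ with jump sizes
$$\zeta_i'=a_i\zeta_i+c_i,\qquad a_i=\frac{F(X_{t_i-})}{F(Y_{t_i-})},\qquad c_i=\frac{U(t_i-)}{F(Y_{t_i-})}.$$
Both $a_i$ and $c_i$ are functions of $(S,\zeta_1,\dots,\zeta_{i-1})$, and
$$|a_i-1|+|c_i|\le(K+1)U^*(T)/m.$$
Since $\tilde\rho$ is $C^1$ with compact support, the laws of $a\zeta_1+c$ and $\zeta_1$ are at total variation distance at most $C_\varepsilon(|a-1|+|c|)$ for all real $a,c$.

Let $\bar\zeta$ be a copy of $\zeta$, independent of $(S,\zeta)$. For $0\le i\le n$ let $\mathcal L_i$ be the law of
$$(S,\zeta'_1,\dots,\zeta'_i,\bar\zeta_{i+1},\dots,\bar\zeta_n).$$
Conditioning on $(S,\zeta_1,\dots,\zeta_{i-1})$ gives
$$\|\mathcal L_i-\mathcal L_{i-1}\|_{TV}\le C_\varepsilon E(|a_i-1|+|c_i|)\le C_\varepsilon\delta.$$
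The solution is a measurable function of $S$ and the jump sizes. Summing over $i\le n\le2\Lambda T$, we get
$$\Big|Ef(Y_T)-\int u_\psi\,\tilde\rho^{\otimes n}dz\Big|\le C_\varepsilon\|f\|_\infty\,\delta. \tag{7}$$

Finally, $Ef(X_T)=\int u_\varphi\,\tilde\rho^{\otimes n}dz$. Average (5)–(7) over the jump times and add (4). The total coefficient of $[f]_q\delta^q$ tends to 0 with $\varepsilon$, and $\delta\le\delta^q$. ∎

### 4.4 Proposition 7 in the jump case

For distant initial segments, resetting may require jumps outside the support of $\nu$. Instead we imitate the damping of §4.2 by adding many very small jumps to one solution or the other.

Replacing $(F,L)$ by $(-F,-L)$ if necessary, assume $\nu^\circ((0,1])=\infty$. The coefficient $F$ has constant sign, since it is Lipschitz and never vanishes. The parameters $R>2M$, $\varepsilon$, $h$, $\lambda$ and $\varepsilon'\le\varepsilon$ are chosen below, in that order. We keep the notation $N,\Lambda,b_\varepsilon$ from §4.3, but $h$ and $\theta$ are chosen afresh.

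**Construction.** Choose a probability measure $\nu'\le\nu^\circ$ carried by $(0,\varepsilon']$, and let $m'\in(0,1]$ be its mean. Write $L^\circ=S'+N'+N$ with independent summands, where $N'$ is compound Poisson with Lévy measure $\nu'$. Then $S'(t)=(b_\varepsilon-m')t+\mathcal M'(t)$, with $\mathcal M'$ as in Lemma 8.

Put $k=\lambda R/m$. Let $\Pi$ be a Poisson random measure on $(0,T]\times(0,\varepsilon']\times(0,k]$, independent of $S'$, with intensity $dt\,\nu'(dz)\,dy/m'$. Let $X$ and $Y$ start from $\varphi$ and $\psi$ and be driven by $S'+N^1$ and $S'+N^2$, respectively. Here, with $U=X-Y$,
$$N^i(t)=\int_{s\le t}z\,1_{\{y\le u^i(s)\}}\,\Pi(ds,dz,dy),$$
$$u^1(s)=1_{\{s\le\tau\}}\Big(\frac{-\lambda U(s-)}{F(X_{s-})}\Big)^+,\qquad u^2(s)=1_{\{s\le\tau\}}\Big(\frac{\lambda U(s-)}{F(Y_{s-})}\Big)^+.$$
The stopping time is $\tau=\inf\{t\ge 0:|U(t)|\ge R\text{ or }|Z'(t)|\ge r/8\}$, where
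$$Z'=\int F(X_{s-})(dN^1-u^1ds)-\int F(Y_{s-})(dN^2-u^2ds).$$
The system is constructed successively between the finitely many atoms of $\Pi$.

Since $0\le u^i\le k$, the process $N^i-\int u^ids$ is a martingale whose predictable quadratic variation grows at rate at most $k\varepsilon'\le k$. Doob's inequality and Gronwall's lemma therefore bound $E[X^*(T)^2+Y^*(T)^2]$ independently of $\varepsilon'$ and $\nu'$. Consequently
$$E\,Z'^*(T)^2\le C(M,\varepsilon,k)\,\varepsilon'. \tag{8}$$

**The solutions come close.** Because $F$ has constant sign,
$$F(X_{s-})u^1(s)-F(Y_{s-})u^2(s)=-\lambda U(s-)\qquad(s\le\tau).$$
Thus on $[0,\tau\wedge T]$,
$$dU=-\lambda U\,dt+\beta\,dt+d(Z+Z'),\qquad Z=\int1_{\{s\le\tau\}}(F(X_{s-})-F(Y_{s-}))\,d\mathcal M'.$$
Here $|\beta|\le\theta\lambda U^*$, with $\theta=K(2+|b_\varepsilon|)/\lambda$.

Whenever $\theta\le\frac12$, Lemma 9 gives $U^*(t-)\le4M+2+4Z^*(t-)$ for $t\le\tau\wedge T$. Lemma 8 then applies to $Z$ with $\delta=2M+1$, and its constant depends on none of the parameters. So we may make the following choices in turn.

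1. Choose $R_0$ so that Lemma 8 gives $P(Z^*(T)>R_0)\le\frac16$. Put $R=4M+4R_0+3$.
2. Choose $\varepsilon$ and $h\le\alpha$ so that Lemma 8 gives $P(w_h(Z)>r/4)\le\frac16$.
3. Choose $\lambda$ so that $(\theta+e^{-\lambda h})R\le r/2$. In particular $\theta\le\frac12$.
4. Using (8), choose $\varepsilon'$ so that $P(Z'^*(T)\ge r/8)\le\frac16$.

With probability at least $\frac12$, none of the three exceptional events occurs. In that case Lemma 9 gives $U^*(\tau\wedge T)<R$, so $\tau>T$. Its second estimate then gives
$$\|U_T\|\le(\theta+e^{-\lambda h})R+w_h(Z)+2Z'^*(T)\le r.$$

**Absolute continuity.** Fix a Borel set $A\subset\mathbb D$. For a finite set $\xi$ of pairs (time, jump size), let $p(\xi)$ be the probability that the solution from $\varphi$, driven by $S'$ plus the jumps $\xi$, has its time-$T$ segment in $A$. Put
$$I_n=\int p(\{(t_1,z_1),\dots,(t_n,z_n)\})\prod_{i=1}^ndt_i\,\nu'(dz_i)\le T^n.$$
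The jumps of $N^1$ come from a subset of the atoms of $\Pi$, and $\Pi$ is independent of $S'$. A union bound over all subsets, and the formula for the factorial moments of a Poisson process, give
$$P(X_T\in A)\le\sum_{n\ge0}\frac{(k/m')^n}{n!}I_n.$$
On the other hand, restricting to the event that $N$ has no jump in $[0,T]$,
$$Q(\varphi,A)\ge e^{-(\Lambda+1)T}\sum_{n\ge0}\frac{I_n}{n!}.$$
By Cauchy–Schwarz and $I_n\le T^n$, it follows that $P(X_T\in A)\le C\,Q(\varphi,A)^{1/2}$, with $C$ independent of $\varphi,\psi$ and $A$.

So the law of $X_T$ has a density $g$ with respect to $Q(\varphi,\cdot)$. Taking $A=\{g>\Gamma\}$ gives $P(g(X_T)>\Gamma)\le C\Gamma^{-1/2}$. The same holds for $Y_T$ and $Q(\psi,\cdot)$. Lemma 10 completes the proof. ∎

## 5. Proof of Theorem 2

Let $p_0=P(J_1=0)>0$. Since $P_T\ge p_0Q$, **Proposition 7 also holds for $P_T$.**

Take $\Xi$ from Lemma 4 for the splitting $L=L^\circ+J$. That lemma and Jensen's inequality give
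$$[P_s^jf]_q\le\Xi(j)^q[f]_q\qquad(0\le s\le T). \tag{9}$$

### Equicontinuity

Put $\Theta_k=\eta$ if $J_k=0$, and $\Theta_k=\Xi(J_k)$ otherwise. Choose $\eta>0$ so small that $E\log\Theta_1<0$. For $t=nT+s$ with $0\le s<T$,
$$P_tf=E\big[P_T^{J_1}\cdots P_T^{J_n}P_s^{J_{n+1}}f\big].$$
Let $f\in\mathcal F$. By Proposition 6 and (9), the function inside the expectation has Lipschitz constant at most
$$\Upsilon_n=\Theta_1\cdots\Theta_n\,\Xi(J_{n+1})+C\sum_{k=0}^{n-1}\Theta_1\cdots\Theta_k.$$
The sequence $(\Upsilon_n)$ is tight, by the strong law of large numbers. Hence $\omega(r):=\sup_nE[2\wedge r\Upsilon_n]$ tends to 0 as $r\to0$, and
$$|P_tf(\varphi)-P_tf(\psi)|\le\omega(\|\varphi-\psi\|)\qquad(t\ge0,\ f\in\mathcal F). \tag{10}$$

### Part (a)

Suppose there are two invariant measures. By ergodic decomposition, $P_T$ has two distinct ergodic invariant measures $\pi_1,\pi_2$. Choose $f\in\mathcal F$ and $r\in(0,1]$ with $|\pi_1(f)-\pi_2(f)|>\omega(r)$.

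Let $E_i$ be the Borel set on which $n^{-1}\sum_{k<n}P_{kT}f\to\pi_i(f)$. The ergodic theorem gives $\pi_i(E_i)=1$. By invariance there are $\varphi_i$ with $P_T(\varphi_i,E_i)=1$. Proposition 7 for $P_T$ now yields points of $E_1$ and $E_2$ at distance at most $r$. This contradicts (10).

### Part (b)

Existence follows from Theorem 1, and (T1), (T2) hold. Define
$$\Delta(t,M)=\sup_{f\in\mathcal F}\ \sup_{\|\varphi\|,\|\psi\|\le M}|P_tf(\varphi)-P_tf(\psi)|,$$
and put $\Delta(M)=\limsup_{t\to\infty}\Delta(t,M)$ and $\Delta=\sup_M\Delta(M)\le2$.

Given $M$, take $s$ from (T2) and run two solutions independently up to time $s$. Both end in the ball of radius $M_0$ with probability at least $\frac14$. So, for every $R$,
$$\Delta(t+s,M)\le\tfrac14\Delta(t,M_0)+\tfrac34\Delta(t,R)+4\epsilon_M(R).$$
Let $t$, then $R$, then $M$ tend to infinity. This gives $\Delta=\Delta(M_0)$.

Next use the coupling of Proposition 7 for $P_T$, with parameters $M_0$ and $r$. By (10),
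$$\Delta(t+T,M_0)\le c\,\omega(r)+(1-c)\Delta(t,R)+4\epsilon_{M_0}(R).$$
Hence $\Delta\le c\,\omega(r)+(1-c)\Delta$, that is, $\Delta\le\omega(r)$. As $r$ is arbitrary, $\Delta=0$.

Finally, for $\|\varphi\|\le M\le R$ and $f\in\mathcal F$, invariance gives
$$|P_tf(\varphi)-\pi(f)|\le\Delta(t,R)+2\pi(\|\cdot\|>R).$$
This proves (b).

### Part (c)

Choose $q\in(0,1]$ so small that the following two conditions hold.

- The variable $A_1$ of §3 satisfies $\chi:=EA_1^q<1$. This is possible because $E\log A_1<0$ and $A_1$ has a moment of positive order.
- $E[\Xi(J_1)^q;J_1\ne0]<1$. This is possible because the expectation tends to $1-p_0$ as $q\to0$.

Put $V(\varphi)=\|\varphi\|^q$. By (3), (9) and Proposition 6, there are $\chi'<1$ and $C_2,C_3>0$ such that
$$P_TV\le\chi V+C_2,\qquad[P_Tf]_q\le\chi'[f]_q+C_3\|f\|_\infty. \tag{11}$$

Choose $r\in(0,1]$ with $\chi'+C_3r^q<1$, and define the metric $d(\varphi,\psi)=1\wedge(\|\varphi-\psi\|/r)^q$. Let $W(\varphi,\psi)$ be the minimum of $\int d$ over all couplings of $P_T(\varphi,\cdot)$ and $P_T(\psi,\cdot)$.

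The norm $\|\cdot\|$ is the supremum of countably many Skorokhod-continuous seminorms, namely $|\varphi(0)|$ and the moduli of averages over rational intervals. So $d$ is an increasing limit of continuous pseudometrics. By Kantorovich–Rubinstein duality [V, Theorem 1.14], $W(\varphi,\psi)$ is the supremum of $P_Tf(\varphi)-P_Tf(\psi)$ over Borel functions $f$ that are 1-Lipschitz for $d$.

Such an $f$ has $[f]_q\le r^{-q}$ and, after subtracting a constant, $\|f\|_\infty\le1$. Thus (11) gives $W\le(\chi'+C_3r^q)\,d$ wherever $d<1$.

Write $\Sigma=V(\varphi)+V(\psi)$ and $\Sigma_0=4C_2/(1-\chi)$. By Proposition 7 for $P_T$, with $r/2$ in place of $r$, $W$ is bounded away from 1 on $\{\Sigma\le\Sigma_0\}$. So there is $\chi''<1$ such that
$$W\le\chi''d\qquad\text{wherever }d<1\text{ or }\Sigma\le\Sigma_0.$$

Choose $\beta>0$ with $\chi''(1+2\beta C_2)<1$, and put $\tilde d=(d\,(1+\beta\Sigma))^{1/2}$. Under an optimal coupling, Cauchy–Schwarz gives
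$$\big(E\,\tilde d(X_T,Y_T)\big)^2\le W(\varphi,\psi)\,(1+\beta\chi\Sigma+2\beta C_2).$$
If $d<1$ or $\Sigma\le\Sigma_0$, the right side is at most $\chi''(1+2\beta C_2)\,\tilde d(\varphi,\psi)^2$. Otherwise it is at most
$$\frac{1+\beta(1+\chi)\Sigma_0/2}{1+\beta\Sigma_0}\ \tilde d(\varphi,\psi)^2.$$
Both factors are less than 1. So $P_T$ contracts the seminorm $\sup|f(\varphi)-f(\psi)|/\tilde d(\varphi,\psi)$ by some factor $\gamma<1$. For $f\in\mathcal F$ this gives
$$|P_{nT}f(\varphi)-P_{nT}f(\psi)|\le2\gamma^n\tilde d(\varphi,\psi).$$

By (11), $\pi(V\wedge R)\le\pi\big((\chi^nV+C_2/(1-\chi))\wedge R\big)$ for all $n$ and $R$, so $\pi(V)<\infty$. Integrating over $\psi$ gives $|P_{nT}f-\pi(f)|\le C\gamma^n(1+V)$. Finally, Lemma 4 gives $P_sV\le C(1+V)$ for $s\le T$, which extends the bound to all times. ∎

## 6. Proof of Theorem 3

We build a coefficient that reads off from the path how far it recently was from the value 1, and amplifies that deviation.

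**The coefficient.** Let $w:\mathbb R\to[0,1]$ be continuous, equal to 1 on $[-3,-1]$ and to 0 outside $(-4,0)$.

In case (a), put $\mathcal A=\{0\}\cup\{\pm2^k:k\in\mathbb Z\}$ and
$$\Psi(\varphi)=\sup_{-4<s\le0}w(s)\operatorname{dist}\big(\varphi(s)-\varphi(s-),\mathcal A\big).$$
In case (b), put $\mathcal A=\{0\}\cup[1,\infty)$ and
$$\Psi(\varphi)=\sup_{-4\le s\le u\le0}w(s)w(u)\operatorname{dist}\Big(\varphi(u)-\varphi(s)+\int_s^u(\varphi(t)-1)\,dt,\ \mathcal A\Big).$$
In both cases set
$$F=1+\min(\tfrac12,K\Psi),$$
with $K\ge2$ to be chosen.

The map $\Psi$ is Lipschitz, with constant at most 6. For a path $x$, write $\Psi(x_t)$ as a supremum over absolute times. Then only the weights $w(s-t)$ and $w(u-t)$ depend on $t$, so $t\mapsto\Psi(x_t)$ is continuous.

Let $x^n\to x$ in the Skorokhod sense, with time changes $\lambda_n$. Substitute $\lambda_n(s),\lambda_n(u)$ for $s,u$ in the supremum. Since $w$ is uniformly continuous and $x^n\to x$ in $L^1_{\rm loc}$, we get $\Psi(x^n_t)\to\Psi(x_t)$ locally uniformly in $t$. The same argument shows that $\Psi$ is continuous on $\mathbb D$.

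Thus $F$ is admissible and satisfies the standing assumptions of [RRG]. Since $F$ is bounded, (T1) holds, and Lemma 5 applies to every initial segment.

**A first invariant measure.** Start the equation with constant noise coefficient 1 from $\varphi\equiv1$. In case (a), all jumps of the solution lie in $\mathcal A$. In case (b), the expression inside the distance is a sum of jumps of $L$, so it too lies in $\mathcal A$. Hence $\Psi(X_t)=0$ for all $t$, and this process also solves (1). Lemma 5 gives an invariant measure $\pi_0$ with $\pi_0(F=1)=1$.

**A second invariant measure.** Start (1) from $\varphi=1+\frac341_{[-1,0]}$. Put
$$Y(t)=F(X_t)-1\in[0,\tfrac12],\qquad y_n=\min_{n\le t\le n+1}Y(t).$$
In both cases, the jump of size $\frac34$ at time $-1$ gives $\Psi(X_t)\ge\frac14$ for $0\le t\le2$. Hence $y_0=y_1=\frac12$.

We claim that
$$y_{n+2}\ge\min(\tfrac12,Km_ny_n)\qquad(n\ge0), \tag{12}$$
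where the $m_n\in(0,1]$ are i.i.d., depend only on $L$, and satisfy $E|\log m_0|<\infty$. Note that $w(s-t)=1$ whenever $s\in[n,n+1]$ and $t\in[n+2,n+3]$.

*Case (a).* If $L$ has a jump $z\in\mathcal A$ at time $s$, then $X$ jumps by $(1+Y(s))z$. As $0\le Y(s)\le\frac12$, this number is at distance exactly $Y(s)|z|$ from $\mathcal A$. So (12) holds with $m_n$ the minimum of 1 and the largest modulus of a jump of $L$ in $(n,n+1]$. For small $\varepsilon$,
$$P(m_n\le\varepsilon)=e^{-\nu(|z|>\varepsilon)}\le\varepsilon^c,$$
so $\log m_n$ is integrable.

*Case (b).* Let $N_n$ be the number of jumps of $L$ in $(n,n+1]$. There is a jump-free interval $[s,u]\subset[n,n+1]$ of length $m_n=1/(2N_n+2)$. On it,
$$X(u)-X(s)+\int_s^u(X(t)-1)\,dt=\int_s^uY(t)\,dt\in[m_ny_n,\tfrac12].$$
A number in $[0,\frac12]$ equals its distance from $\mathcal A$. So (12) holds again, and $\log m_n$ is integrable.

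Now choose $K$ so large that $\xi_n=-\log(Km_n)$ has negative mean. By (12), the variables $\ell_n=-\log(2y_n)$ satisfy
$$\ell_0=\ell_1=0,\qquad\ell_{n+2}\le(\ell_n+\xi_n)^+.$$
This is Lindley's recursion along the even and along the odd integers. Iterating it and reversing the order of the increments shows that every $\ell_n$ is stochastically dominated by
$$\sup_{k\ge0}(\xi_1+\dots+\xi_k),$$
which is finite almost surely. Therefore
$$\inf_{t\ge0}P(F(X_t)\ge1+\varepsilon)\to1\qquad(\varepsilon\to0).$$
The sets $\{F\ge1+\varepsilon\}$ are closed. Lemma 5 gives an invariant measure $\pi_1$ with $\pi_1(F>1)=1$. Hence $\pi_0$ and $\pi_1$ are mutually singular. ∎

In case (a), the coefficient $F$ depends only on $\nu$. So neither a stronger linear damping nor a larger Brownian component restores uniqueness.
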